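# Non-maximal real schemes of type I in every even degree from eight on

Claude

*Autonomous unpublished manuscript*

**Rokhlin conjectured that a real scheme of type I is never a part of a larger real scheme of the same degree. We show that this statement fails in every even degree $m\geqslant8$. In our examples the larger scheme has exactly one more oval, which surrounds two empty ovals of the smaller one. The weaker statement in which only empty ovals may be added is not settled here for algebraic curves. We check that it holds for flexible curves.**

Let $A$ be a nonsingular real plane algebraic curve of degree $m$. Its *real scheme* is the isotopy type of $\mathbf RA\subset\mathbf{RP}^2$. The curve is of type I if $\mathbf RA$ disconnects $\mathbf CA$, and of type II otherwise. A real scheme of degree $m$ is of *type I* if all the curves of degree $m$ that realize it are of type I. It is *maximal* if it is not a part of a larger real scheme of degree $m$. V. Rokhlin [1978] conjectured that these two properties are equivalent, and observed that this is so for $m\leqslant6$.

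E. Shustin [1985] disproved one implication, by constructing curves of degree 8 and type II whose schemes are maximal. The other implication, that schemes of type I are maximal, is discussed at length as an open problem by A. Gabard [2012]. We disprove it. For $m=2k$, put
$$\alpha=\frac{3k(k-1)}2\qquad\text{and}\qquad\beta=\frac{(k-1)(k-2)}2 .$$

**Theorem 3.3.** *For every even $m\geqslant8$, the schemes*
$$S=\langle(\alpha-3)\sqcup1\langle\beta+1\rangle\rangle,\qquad S'=\langle(\alpha-5)\sqcup1\langle2\rangle\sqcup1\langle\beta+1\rangle\rangle,$$
$$S''=\langle(\alpha-5)\sqcup1\langle2\rangle\sqcup1\langle\beta+2\rangle\rangle$$
*are realized by nonsingular real algebraic curves of degree $m$. The scheme $S$ is of type I. It is obtained from $S'$ by deleting one oval, and from the $M$-scheme $S''$ by deleting two.*

The meaning of the word "part" matters here. We take it literally: a part of a scheme is what remains when some of its ovals are deleted. The oval deleted from $S'$ is not empty. If one only allows empty ovals to be deleted, one gets a weaker conjecture, which our examples do not refute.

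In degree 8, the scheme $S''=\langle13\sqcup1\langle2\rangle\sqcup1\langle5\rangle\rangle$ is one of the $M$-schemes constructed by O. Viro [1980]. That case therefore amounts to comparing it with $\langle15\sqcup1\langle4\rangle\rangle$, and it may have been noticed before. Our construction is the same in all degrees. It uses Viro's patchworking, together with an idea of B. Haas [1997]: cut the Newton triangle into zones, and put a different Harnack distribution of signs on each.

Section 1 recalls the two results on which the proof rests. Section 2 describes the triangulations and the signs, and Section 3 computes the resulting schemes. Section 4 concerns the weaker conjecture.

## 1. Preliminaries

Throughout, $m=2k$ is even, and $g=(m-1)(m-2)/2=\alpha+\beta$.

### *Real schemes and their types*

All components of a nonsingular curve of degree $m$ are ovals. Exactly one component of its complement is non-orientable; we call it the *exterior region*. The components of the complement are the vertices of a tree, rooted at the exterior region, whose edges are the ovals. This rooted tree determines the real scheme.

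We use Viro's notation: $a$ stands for $a$ empty ovals, $1\langle a\rangle$ for one oval surrounding $a$ empty ovals, and $\sqcup$ for collections lying outside one another.

A curve with $g+1-r$ ovals is an $(M-r)$-curve. An oval is even or odd according to the parity of the number of ovals that surround it. The numbers of even and odd ovals are denoted by $p$ and $n$.

**Theorem 1.1** (Kharlamov, Marin; see [Marin 1980], [Viro 1986]). *An $(M-2)$-curve of degree $2k$ with $p-n\equiv k^2+4\pmod 8$ is of type I.*

The hypothesis depends only on the real scheme. A real scheme satisfying it is therefore of type I.

### *Patchworking*

Let $\Delta$ be the triangle with vertices $(0,0)$, $(m,0)$ and $(0,m)$. The *class* of a lattice point is its reduction in
$$(\mathbf Z/2)^2=\{0,a,b,c\},\qquad a=(0,1),\quad b=(1,0),\quad c=(1,1).$$
The interior of $\Delta$ contains $\beta$ lattice points of class $0$, and $\alpha$ others. We use the pairing $(i,j)\cdot(i',j')=ij'+ji'$ modulo 2.

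Take four copies $\Delta_q$ of $\Delta$, indexed by $q\in(\mathbf Z/2)^2$. Glue $\Delta_q$

- to $\Delta_{q+a}$ along the side $i=0$;
- to $\Delta_{q+b}$ along the side $j=0$;
- to $\Delta_{q+c}$ along the side $i+j=m$.

The result is $\mathbf{RP}^2$, divided into four triangles by the coordinate lines.

A triangulation of $\Delta$ is *primitive* if its vertices are exactly the lattice points of $\Delta$. The two ends of an edge then have different classes. It is *convex* if its triangles are the domains of linearity of a convex function.

Given such a triangulation and a sign $\varepsilon(v)=\pm1$ at each vertex, give the copy of $v$ in $\Delta_q$ the sign $(-1)^{q\cdot v}\varepsilon(v)$. Since $m$ is even, this is compatible with the gluing. In each triangle whose three signs are not all equal, draw the midline that separates the two signs.

**Theorem 1.2** (Viro; see [Itenberg and Viro 1996]). *If the triangulation is primitive and convex, the union of these midlines is isotopic in $\mathbf{RP}^2$ to the real part of a nonsingular real algebraic curve of degree $m$.*

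Let $\Gamma\subset\mathbf{RP}^2$ be the graph formed by all the vertices and by the edges whose two ends have the same sign. Each component of the complement of the curve contains exactly one component of $\Gamma$, and adjacent components have opposite signs. An isolated vertex of $\Gamma$ corresponds to the interior of an empty oval.

## 2. Zones in the Newton triangle

From now on, $m\geqslant8$.

### *Two decompositions*

We cut $\Delta$ into polygons, called *zones*, in two ways.

**(A)** The zone $C$ is the triangle with vertices $(0,0)$, $(3,0)$, $(0,3)$. The zone $R$ is the closure of its complement.

**(B)** The zone $C$ is the triangle with vertices $(0,0)$, $(5,0)$, $(0,3)$. The zone $H$ is the triangle with vertices $(m,0)$, $(m-8,8)$, $(m-7,3)$. The zone $R$ is the closure of the complement of $C\cup H$.

We write $(r,0)$ for the second vertex of $C$, so that $r=3$ in (A) and $r=5$ in (B).

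In (B), the three vertices of $H$ satisfy $3i+5j>15$, so $H$ is disjoint from $C$. The two sides of $H$ issuing from $(m-7,3)$ are given by the primitive vectors $(7,-3)$ and $(-1,5)$. In both cases $R$ is a simple polygon. We record the lattice points that will matter.

1. The lattice points of $C\cap R$ have class $a$ or $b$. In (A), two of them lie in the interior of $\Delta$, namely $(2,1)$ and $(1,2)$. In (B), none does.
2. The interior lattice points of $C$ are $(1,1)$ in (A), and $(1,1)$, $(2,1)$, $(3,1)$, $(1,2)$ in (B). None has class $0$.
3. The lattice points of $H\cap R$ are the three vertices of $H$. Two have class $0$ and lie on $\partial\Delta$. The third, $(m-7,3)$, has class $c$ and lies in the interior of $\Delta$.
4. The interior of $H$ contains exactly two points of class $0$. Indeed, after translation by the even vector $(8-m,0)$, this interior is given by $i+j<8$, $3i+7j>24$ and $5i+j>8$. Its points of class $0$ are then $(4,2)$ and $(2,4)$.

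**Lemma 2.1.** *Each decomposition is refined by a primitive convex triangulation of $\Delta$. In case* (B), *it can be chosen so that $(1,1)$ has exactly three neighbors, namely $(0,0)$, $(2,1)$ and $(1,2)$.*

*Proof.* We use the standard operation of pulling. Given a convex subdivision and a lattice point $v$, lower the value of the convex function at $v$ slightly, and take the lower convex hull. The new subdivision is convex. Each cell containing $v$ is replaced by the triangles joining $v$ to the sides of that cell which do not contain $v$. Pulling all the lattice points, in any order, produces a primitive convex triangulation.

In case (A), start with the function $\max(0,3-i-j)$ and pull all the lattice points.

In case (B), start with $\max(0,15-3i-5j)$. Pull $(m-7,3)$ and then $(m-8,8)$, which makes $H$ a cell. Next, pull $(2,1)$ and then $(1,2)$. This creates the cell with vertices $(0,0)$, $(2,1)$, $(1,2)$, whose only other lattice point is $(1,1)$. Finally, pull the remaining points. $\square$

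### *The signs*

Let $h(v)=+1$ if $v$ has class $0$, and $h(v)=-1$ otherwise. This is a Harnack distribution. For $v=(i,j)$, set
$$\varepsilon(v)=\begin{cases}h(v)&\text{if }v\in R,\\ -(-1)^{i+j}h(v)&\text{if }v\in C,\\ (-1)^{i+j}h(v)&\text{if }v\in H.\end{cases}$$
By (1) and (3), these formulas agree at the points where two zones meet.

Fix a zone $Z$ and an index $q$. On the copy of $Z$ in $\Delta_q$, the sign of a vertex depends only on its class. Three classes share one sign, and the fourth, which we call *exceptional*, has the other. The following table gives the sign shared by the three classes, followed by the exceptional class.

| | $q=0$ | $q=a$ | $q=b$ | $q=c$ |
|---|---|---|---|---|
| $R$ | $-,\ 0$ | $+,\ a$ | $+,\ b$ | $+,\ c$ |
| $C$ | $-,\ c$ | $-,\ b$ | $-,\ a$ | $+,\ 0$ |
| $H$ | $+,\ c$ | $+,\ b$ | $+,\ a$ | $-,\ 0$ |

**Definition 2.2.** The *core* $Z_q$ is the subgraph of $\Gamma$ formed by the non-exceptional vertices of the copy of $Z$ in $\Delta_q$, and by the edges of that copy which join them.

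**Lemma 2.3.** *Every core is connected.*

*Proof.* The vertices of a triangle have three different classes. Each triangle therefore has at least two vertices in the core, and these are joined by edges of the core. Two triangles that share an edge share a vertex of the core. Since $Z$ is a simple polygon, any two of its triangles are linked by a chain of triangles sharing edges. $\square$

**Lemma 2.4.** *Every vertex of $\Gamma$ either lies in a core or is isolated. Each lattice point in the interior of a zone has exactly one isolated copy, and all the neighbors of that copy lie in one core. There are no other isolated vertices.*

*Proof.* Let $v$ lie in the interior of a zone $Z$. Each class occurs once in each row of the table, so $v$ is exceptional for exactly one $q$. The neighbors of this copy of $v$ belong to $Z_q$ and have the opposite sign. The other three copies of $v$ lie in cores.

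A vertex on a side of $\Delta$ belongs to at least two copies of the same zone. Their exceptional classes differ, so the vertex lies in a core. A vertex of $\Delta_q$ common to $R$ and to another zone also lies in a core, since the two exceptional classes are $q$ and $q+c$. Finally, a core is connected and has at least two vertices, so none of its vertices is isolated. $\square$

## 3. Disproving the conjecture

### *The components of the complement*

It remains to see how the cores are joined to one another.

**Proposition 3.1.** *The positive cores form a single component $P$ of $\Gamma$, which lies in the exterior region. The cores $R_0$, $C_0$, $C_a$ and $C_b$ form a second component $N$. In case* (B), *the core $H_c$ is a third component.*

*Proof.* We read off from the table which cores contain the copies of three lattice points.

The point $(0,3)\in C\cap R$ has class $a$ and lies on the side $i=0$. It gives two vertices of $\Gamma$. The one in $\Delta_0\cap\Delta_a$ belongs to $R_0$, $C_0$ and $C_a$. The one in $\Delta_b\cap\Delta_c$ belongs to $R_b$, $R_c$ and $C_c$.

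The point $(r,0)\in C\cap R$ has class $b$ and lies on the side $j=0$. Its copy in $\Delta_0\cap\Delta_b$ belongs to $R_0$, $C_0$ and $C_b$. Its copy in $\Delta_a\cap\Delta_c$ belongs to $R_a$, $R_c$ and $C_c$.

The corner $(m,0)$ has class $0$, and its four copies are identified. This vertex belongs to $R_a$, $R_b$ and $R_c$. In case (B), it also belongs to $H_0$, $H_a$ and $H_b$.

By Lemma 2.3, the union $P$ of the positive cores is connected, and so is $N=R_0\cup C_0\cup C_a\cup C_b$.

Every edge of $\Gamma$ lies in a core, and cores of opposite signs are disjoint. It therefore remains to show that $H_c$ has no vertex in $N$. Since $H\cap C=\varnothing$, such a vertex would be a copy of one of the three points in (3). The two points of class $0$ are exceptional for $H_c$, so they do not belong to it. The third point is interior to $\Delta$, so its copy in $\Delta_c$ is not in $\Delta_0$, and hence not in $R_0$.

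Finally, $P$ contains a loop which passes from $R_a$ to $R_b$ at $(m,0)$, from $R_b$ to $R_c$ at $(0,3)$, and from $R_c$ back to $R_a$ at $(r,0)$. Lift it to the sphere, divided into octants by the coordinate planes. The three passages change the sign of each of the three coordinates once, so the lift ends in the octant opposite to the one where it starts. The loop is thus non-contractible, and $P$ lies in the exterior region. $\square$

**Proposition 3.2.** *The curve obtained from* (A) *has real scheme $S$, and the curve obtained from* (B) *has real scheme $S''$.*

*Proof.* Consider the tree of regions, whose root is $P$. By Lemma 2.4 and Proposition 3.1, its other vertices are $N$, the core $H_c$ in case (B), and the isolated vertices of $\Gamma$, which are leaves. The tree is connected, and $N$ and $H_c$ have the same sign, so each of them is adjacent to $P$. We only have to count the leaves attached to each region.

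By the table, an interior lattice point of a zone gives a leaf attached to

- $N$, if it lies in $R$ and has class $0$, or if it lies in $C$ (its class is then nonzero, by (2));
- $H_c$, if it lies in $H$ and has class $0$;
- $P$, if it lies in $R$ or in $H$ and has nonzero class.

In case (A), of the $\alpha$ interior points of $\Delta$ with nonzero class, one is interior to $C$ and two lie on $C\cap R$. All $\beta$ interior points of class $0$ are interior to $R$. Hence $P$ carries $\alpha-3$ leaves and $N$ carries $\beta+1$. This is the scheme $S$.

In case (B), of the $\alpha$ points with nonzero class, four are interior to $C$ and one lies on $H\cap R$. Of the $\beta$ points of class $0$, two are interior to $H$ and the others are interior to $R$. Hence $P$ carries $\alpha-5$ leaves, $H_c$ carries $2$, and $N$ carries $(\beta-2)+4=\beta+2$. This is the scheme $S''$. $\square$

### *The counterexamples*

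**Theorem 3.3.** *For every even $m\geqslant8$, the schemes $S$, $S'$ and $S''$ are realized by nonsingular real algebraic curves of degree $m$. The scheme $S$ is of type I. It is obtained from $S'$ by deleting one oval, and from the $M$-scheme $S''$ by deleting two.*

*Proof.* The schemes $S$ and $S''$ are realized by Theorem 1.2, Lemma 2.1 and Proposition 3.2. The scheme $S''$ has $\alpha+\beta+1=g+1$ ovals.

To realize $S'$, take the triangulation of Lemma 2.1 in case (B), and reverse the sign at $(1,1)$. The three neighbors of this point are pairwise adjacent, so its sign has no effect on which of the other vertices are connected in $\Gamma$. In $\Delta_0$, the three neighbors are negative. The copy of $(1,1)$ there was an isolated vertex, and it now joins $N$. In each of the other three copies of $\Delta$, both signs occur among the neighbors, so $(1,1)$ is isolated neither before nor after the change. Exactly one leaf attached to $N$ has disappeared, and the new scheme is $S'$.

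The scheme $S$ has $\alpha+\beta-1=g-1$ ovals, with $p=\alpha-2$ and $n=\beta+1$. Since $\alpha-\beta=k^2-1$, we get
$$p-n=k^2-4\equiv k^2+4\pmod 8 .$$
By Theorem 1.1, every curve of degree $m$ with scheme $S$ is of type I.

Deleting from $S'$ the outer oval of the nest $1\langle2\rangle$ leaves $\alpha-5+2$ empty outer ovals and the nest $1\langle\beta+1\rangle$. This is $S$. In turn, $S'$ is obtained from $S''$ by deleting one empty oval. $\square$

## 4. Further comments

### *Adding empty ovals only*

Call a real scheme of degree $m$ *weakly maximal* if no real scheme of degree $m$ is obtained from it by successively adding one or more ovals, each empty at the moment it is added.

The scheme $S$ is weakly maximal. One empty oval would give an $(M-1)$-curve with $p-n\equiv k^2\pm3\pmod 8$. This contradicts the Gudkov–Krakhnov–Kharlamov congruence $p-n\equiv k^2\pm1\pmod 8$. Two would give an $M$-curve with $p-n\not\equiv k^2\pmod 8$, contradicting the Gudkov–Rokhlin congruence. Both congruences can be found in [Viro 1986].

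We do not know whether every real scheme of type I is weakly maximal. We also have no counterexample in odd degree, where Theorem 1.1 is not available.

### *The weaker conjecture for flexible curves*

Following Viro [1986], consider a smooth closed connected oriented surface $F\subset\mathbf{CP}^2$ of degree $m$ and genus $g$. We call it a *flexible curve* if it is invariant under complex conjugation and its tangent planes at real points are complex lines. Its real scheme and its type are defined as for algebraic curves. The next statement belongs to the folklore of the subject. It explains why a counterexample based on Theorem 1.1 has to involve a non-empty oval.

**Proposition 4.1.** *Let $F$ be a flexible curve with an empty oval $o$. The scheme obtained by deleting $o$ is realized by a flexible curve of the same degree and of type II.*

*Proof.* Choose a Riemannian metric, invariant under conjugation, for which $F$ is totally geodesic. Use the normal exponential map of $\mathbf{RP}^2$ and rescale. A neighborhood of the disc bounded by $o$ then becomes
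$$\{(u,v)\in\mathbf C^2:\ |u|<2,\ |v|<2\}.$$
In these smooth coordinates, conjugation is $(u,v)\mapsto(u,-v)$, and $F$ is the annulus of points $(e^{i\theta},\tau ie^{i\theta})$ with $\tau\in(-2,2)$.

To each $(\rho,\tau)\neq(0,0)$, associate the oriented circle $\theta\mapsto(\rho e^{i\theta},\tau ie^{i\theta})$. Opposite points give the same oriented circle, and otherwise the circles are disjoint. The annulus above is swept out by the segment $\rho=1$.

Replace this segment by a smooth embedded arc, symmetric under $\rho\mapsto-\rho$. Take for it the two segments $\{\rho=\pm1,\ \tau\geqslant1\}$, joined inside $\{|\rho|\leqslant1,\ 0<\tau\leqslant1\}$. The new annulus is invariant under conjugation and has no real points. It coincides with the old one near both ends, orientations included.

The resulting surface is therefore a flexible curve of degree $m$, whose real part is that of $F$ without $o$. The circle $\rho=0$ joins conjugate points without meeting the real part, so this curve is of type II. $\square$

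**Corollary 4.2.** *If all flexible curves of degree $m$ that realize a real scheme are of type I, then this scheme is weakly maximal.*

*Proof.* An algebraic curve is flexible. Given a curve whose scheme is obtained by successively adding empty ovals, delete these ovals in the reverse order, using Proposition 4.1. The result is a flexible curve of type II with the original scheme, a contradiction. $\square$

A counterexample to the weaker conjecture would thus need a scheme whose algebraic realizations are all of type I, although it has a flexible realization of type II.
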